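# Stable two-dimensional polariton supersolids from reservoir hole burning

Claude

*Autonomous unpublished manuscript*

**Abstract:** Polariton supersolids have reached room temperature in perovskite photonic crystals, but the observed states are stripes of finite extent. The minimal theory of their formation has a growing mode at long wavelengths, so the existence of a stable extended phase has remained in question. Here we show theoretically that the gratings which the light burns into its exciton reservoir can stabilize such a phase, including a two-dimensional one. In a five-mode envelope model of a square photonic crystal, we prove that a square supersolid just above its threshold is stable at every wavevector and recovers from small localized disturbances as $1/t$. The stability criterion is sharp. When interaction and mass have the same sign and the side modes are weakly dispersive, the phase-matched parametric supersolid is stable if its threshold lies above the midpoint of the bare condensate and side-mode thresholds, and unstable if it lies below. Its three Goldstone modes are two propagating sound branches and a diffusive shear mode.

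A supersolid combines the off-diagonal long-range order (ODLRO) of a condensate with the diagonal long-range order (DLRO) of a crystal [1]. For such a state to be a phase of matter, both orders must withstand deformations of arbitrarily long wavelength. In equilibrium, this follows when the state minimizes an energy. A pumped, lossy condensate has no such principle, and its stability must be established from the dynamics.

Ultracold gases supplied the first supersolids [2,3] and later two-dimensional ones [4]. Exciton–polaritons offer another route, in which a condensate in a bound state in the continuum (BIC) scatters parametrically into two counter-propagating side modes. This mechanism was predicted by Nigro et al. [5] and observed by Trypogeorgos et al. [6]. Meng et al. [7] and Gong et al. [8] brought it to room temperature in perovskites. These experiments produce stripes, and Ref. [8] names square and hexagonal order as a further goal.

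The closest theory is that of Grudinina et al. [9], who computed the excitations of the stripe state and studied numerically its stabilization by reservoir-mediated attraction. Their mixing term, like that of Ref. [8], is purely Hamiltonian. Their long-wavelength expansion contains a branch that grows at the rate $v|q|\sqrt{2n_1/(n_0-2n_1)}$, whatever the effective mass. Here $n_0$ and $n_1$ are the condensate and side-mode densities and $v$ is the side-mode velocity. A related difficulty is known in pattern formation, where a neutral phase mode can destabilize every periodic pattern at onset [10–12]. To our knowledge, no parametric polariton supersolid has been proved stable at all wavelengths, in either one or two dimensions.

In this work, we give such a proof for both stripes and squares. The key ingredient is spatial hole burning [13], which adds a dissipative part to the mixing and can turn the growing branch into sound. The results are analytic statements about an envelope model under uniform continuous pumping. We report no experiment or simulation.

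We consider a thin active film on a one-dimensional waveguide grating ($M=1$) or a square photonic crystal ($M=2$), with reciprocal lattice constant $G$. The field in the film is

$$\mathbf E=\sum_{j=1}^M\mathbf t_j\Big[\sqrt{2/M}\,\psi_0\sin Gx_j+\psi_{j+}e^{iKx_j}+\psi_{j-}e^{-iKx_j}\Big],\tag{1}$$

with transverse polarizations $\mathbf t_1=\hat{\mathbf y}$ and $\mathbf t_2=-\hat{\mathbf x}$. The envelope $\psi_0$ describes the BIC and $\psi_{j\pm}$ the side modes. The wavenumber $k_{ss}=|G-K|\ll G$ is incommensurate with $G$.

We use the standard cubic description of an adiabatically eliminated reservoir [14,15], with a polarization-insensitive coefficient $1+i\alpha$. Its real part is gain saturation, and $\alpha$ is the linewidth-enhancement factor. Exciton diffusion reduces the subwavelength intensity gratings by a factor $\zeta\in(0,1]$. Projection onto the modes gives (Methods)

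$$\begin{aligned}
\partial_t\psi_0&=[P-P_0+(D+ib)\nabla^2]\psi_0-(1+i\alpha)\,\partial U/\partial\psi_0^*,\\
\partial_t\psi_{j\pm}&=[w(P-P_1)-i\Delta\mp v\partial_j+\Lambda_j]\psi_{j\pm}-w(1+i\alpha)\,\partial U/\partial\psi_{j\pm}^*,\\
U&=\tfrac12(n_0+N)^2+\frac{\zeta n_0^2}{4M}+\sum_j\Big[\zeta n_{j+}n_{j-}+p\,|\psi_0^*\psi_{j+}+\psi_0\psi_{j-}^*|^2\Big].
\end{aligned}\tag{2}$$

Here $n_0=|\psi_0|^2$, $n_{j\pm}=|\psi_{j\pm}|^2$, $N=\sum n_{j\pm}$ and $p=(1+\zeta)/2M$. The pump is $P$, the bare mode thresholds are $P_0<P_1$, and $w>0$ is the relative overlap of the side modes with the film. The detuning $\Delta$ is set by $K$, and $b=\hbar/2m$ is set by the condensate mass. Side-mode dispersion enters through $\Lambda_j=D_1\nabla^2+ib_\parallel\partial_j^2+ib_\perp(\nabla^2-\partial_j^2)$. We thus assume that the losses are locally minimal at the carrier wavevectors, with curvatures $D,D_1>0$ that may be arbitrarily small. The last term of $U$ contains the squeezing interaction of Ref. [8], which now has a complex coefficient.

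The supersolid appears at a second threshold. With $\chi=\arctan\alpha$, define

$$A_0=1+\frac{\zeta}{2M},\quad A=1+p,\quad \gamma=p\sqrt{1+\alpha^2},\quad g=\gamma-A,\quad F=A_0^2+g(A-\gamma\cos2\chi).$$

The quantity $g$ is the parametric gain minus the cross-saturation. The condensate forms at $P_0$, and the side modes start to oscillate at

$$P_{SS}=P_0+A_0n_*=P_1-gn_*,\qquad n_*=\frac{P_1-P_0}{A_0+g}.\tag{3}$$

We assume $g>0$ throughout. This is the parametric regime, in which the side modes oscillate while they still have a net linear loss.

Above $P_{SS}$ there are exact single-frequency solutions with all $n_{j\pm}=n_1$. We label them by $r=n_1/n_0$ and a mismatch angle $\vartheta$, where $w\gamma n_0\sin\vartheta$ is the blueshifted detuning of the side modes from the condensate. The phase-matched state considered in Refs. [8,9] has $\vartheta=0$. Averaged over a unit cell, the intensity is modulated along each axis with period $2\pi/k_{ss}$ and amplitude $\sqrt{8n_0n_1/M}\,|\sin\frac{\chi-\vartheta}{2}|$. The global phase and the $M$ lattice displacements are arbitrary. For $M=2$, the state is a square supersolid.

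Our main result concerns the growth rates $\sigma(\mathbf q)$ of perturbations of these states. Assume

$$\alpha b\ge0,\qquad |b_\parallel|,\,|b_\perp|\le w|b|/3.\tag{4}$$

The first condition is the familiar requirement that interaction and mass have the same sign [9]. The second says that the side bands are less curved than the BIC band. Fix a number $\tau$, set $\vartheta=\tau r/\alpha$, and define

$$\tau_-=\frac{2M(g^2-A_0^2)}{\gamma A_0},\qquad \tau_+=\frac{4Mg\sin^2\chi}{A_0}>\tau_-.$$

**Theorem.** *Under these assumptions, the following hold for all sufficiently small $r>0$.*

*(i) If $\tau<\tau_-$, the supersolid is unstable.*

*(ii) If*

$$\tau_-<\tau\le\tau_+\quad\text{and}\quad (M-1)\gamma A_0v^2|\tau|<2w^2\zeta n_*\big[4FD+\alpha b(A_0^2+g)\big],\tag{5}$$

*there is an $\varepsilon>0$ such that every branch satisfies $\operatorname{Re}\sigma(\mathbf q)\le-\varepsilon q^2$ for all $\mathbf q\in\mathbb R^M$.*

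*(iii) For $M=2$, condition (5) also gives nonlinear stability on the infinite plane. Let $X$ be the perturbation of the logarithms of the five fields. If $(1+|\mathbf q|)\hat X$ is initially small in $L^1\cap L^\infty$, the solution exists for all times and $\sup_{\mathbf x}|X|=O(1/t)$.*

For the phase-matched state, $\tau=0$ and the second inequality in (5) holds automatically. The state is then stable for $g<A_0$ and unstable for $g>A_0$. By Eq. (3), the stable window is

$$\boxed{\ \frac{P_0+P_1}{2}<P_{SS}<P_1\ }\tag{6}$$

where the right-hand inequality restates $g>0$. This rule contains no material parameter. For a local reservoir ($\zeta=1$), it corresponds to $2\sqrt2<|\alpha|<\sqrt{117}/2\approx5.41$ for squares and $\sqrt3<|\alpha|<3\sqrt5/2\approx3.35$ for stripes.

A small detuning extends stability beyond this window. Stripes have a nonempty stable band $(\tau_-,\tau_+]$ for every $\alpha$ in the parametric regime. So do squares, provided that $v$ is small enough to satisfy (5). The two pairs of side modes can coexist because they are orthogonally polarized: each saturates itself with coefficient $2+\zeta$ and the other only with coefficient $2$.

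The Goldstone modes reveal the role of hole burning. At phase matching, the condensate phase couples to compression of the lattice, giving $\sigma=\pm ic_s|\mathbf q|+O(q^2)$ with

$$c_s^2=\frac{2r(A_0^2-g^2)}{W}\,v^2,\qquad W=wF+2Mr\big(A_0^2-g^2-2wA_0\gamma\sin^2\chi\big).\tag{7}$$

This formula is exact at any amplitude $r$, apart from the degenerate cases $W=0$ and $r\zeta=\gamma$. Since $W<0$ already implies an instability at $\mathbf q=0$, the instability for $g>A_0$ persists at every nondegenerate amplitude.

In the Hamiltonian limit $|\alpha|\to\infty$, Eq. (7) becomes $c_s^2=-2rv^2/(w-2Mr)$. For $M=w=1$ this is the growing branch of Ref. [9], which checks our formula. Inside the window (6), $c_s^2$ is instead positive near threshold, and sound propagates with $c_s\propto\sqrt{n_1}$. The square lattice also has a diffusive shear mode. As $\mathbf q\to0$ and to leading order in $r$, its rate is

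$$\sigma_T=-D_1q^2-\frac{v^2}{w\gamma n_*}\frac{q_x^2q_y^2}{q^2}.\tag{8}$$

The theorem also controls ODLRO and DLRO in the presence of weak noise, at the Gaussian level. For white noise of strength $\Theta$, the phase and displacement correlators of the square supersolid decay no faster than a power law with exponent proportional to $\Theta$ (Methods). This statement concerns the linearized equations only. Kardar–Parisi–Zhang nonlinearities may cut off the order at very large distances [16], and we do not control them.

In conclusion, parametric scattering combined with reservoir hole burning supports a two-dimensional polariton supersolid that is stable at all wavelengths and against small finite disturbances. The stability proof holds within Eq. (2) and in a range of pump powers above $P_{SS}$ whose width we have not quantified. It does not cover pulsed pumping, slow reservoirs or hexagonal order.

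The predictions can be tested on the room-temperature platforms of Refs. [7,8]. Below condensation, the side-mode linewidth in the model is proportional to $P_1-P$, so $P_1$ can be found by extrapolation. As an orientation only, since that experiment is pulsed, the thresholds of 13.14 and 15.89 μJ/cm² in Ref. [8] satisfy (6) if $P_1$ lies between 15.89 and 18.64 μJ/cm². Probe spectroscopy [17] could then distinguish the propagating sound of Eq. (7) from the diffusive Goldstone mode of an ordinary polariton condensate.

## METHODS

**Envelope equations.** Because $\mathbf t_1\perp\mathbf t_2$, the intensity $|\mathbf E|^2$ has harmonics only along the axes. Its mean is $n_0+N$. Along axis $j$, the harmonics have magnitude $n_0/2M$ at $\pm2G$, $|\psi_{j+}\psi_{j-}|$ at $\pm2K$, and $|J_j|/2$ at both $\pm(G+K)$ and $\pm(G-K)$, where $J_j=\sqrt{2/M}(\psi_0^*\psi_{j+}+\psi_0\psi_{j-}^*)$.

We weight the mean and the harmonics at $\pm(G-K)$ by 1 and the others by $\zeta$. Half the weighted sum of their squares is $U$. The projections of the filtered intensity times $\mathbf E$ onto the modes are its derivatives:

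$$\frac{\partial U}{\partial\psi_0^*}=(A_0n_0+AN)\psi_0+2p\psi_0^*\sum_j\psi_{j+}\psi_{j-},\qquad
\frac{\partial U}{\partial\psi_{j\pm}^*}=(An_0+N+\zeta n_{j\mp})\psi_{j\pm}+p\psi_0^2\psi_{j\mp}^*.$$

Write $c=1+i\alpha=he^{i\chi}$, $C=\cos2\chi$ and $S=\sin2\chi$. We will use

$$C+\alpha S=1,\qquad S-\alpha C=\alpha,\qquad F-g\gamma\alpha S=A_0^2-g^2,\tag{9}$$

$$F-g\gamma\ge A_0^2+g,\qquad \gamma A_0\le\tfrac32(A_0^2+g).\tag{10}$$

Equations (9) are trigonometric identities. For the first bound in (10), $g>0$ gives $h>A/p\ge2$, so $F-g\gamma=A_0^2+g(A-2p/h)\ge A_0^2+g$. In particular, $F>0$. The second bound follows from $\gamma=A_0+1/2M+g$ and $1\le A_0\le3/2$.

**Steady states.** Take uniform fields oscillating as $e^{-i\omega t}$, with $\psi_0^2\psi_{j+}^*\psi_{j-}^*=-n_0n_1e^{i(\vartheta-\chi)}$. The real parts of Eq. (2) give

$$P-P_0=A_0n_0+2Mn_1[A-\gamma\cos(2\chi-\vartheta)],\qquad P-P_1=(A-\gamma\cos\vartheta)n_0+2MA_0n_1.$$

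The imaginary parts give

$$\omega=\alpha(A_0n_0+2MAn_1)-2M\gamma n_1\sin(2\chi-\vartheta)=\Delta+w\alpha(An_0+2MA_0n_1)-w\gamma n_0\sin\vartheta.$$

For small $r$ and $\vartheta=O(r)$, these equations determine $n_0$, $P$, $\omega$ and $\Delta$. They give $n_0=n_*+O(r)$ and $P-P_{SS}=2MFn_1/(A_0+g)+O(r^2)$, so the branch is supercritical. The modulation amplitude quoted in the main text is $|J_j|$.

**Linearization.** We measure time in units of $1/n_0$ and length in units of $1/\sqrt{n_0}$. Among the transport coefficients, this changes only $v$, which below stands for $v/\sqrt{n_0}$. The estimates are locally uniform in this parameter.

Multiply the steady fields by $e^{z_0}$ and $e^{z_j\pm y_j}$. Write $z_0=a_0+i\theta$, $z_j=a_j+is_j$, $y_j=d_j+iu_j$ and $e_j=\theta-s_j$. To first order,

$$\begin{aligned}
\dot z_0&=(D+ib)\nabla^2z_0-2cA_0a_0+4r\sum_j\big[\gamma e^{i(2\chi-\vartheta)}(a_j-ie_j)-cAa_j\big],\\
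\dot z_j&=\Lambda_jz_j-v\partial_jy_j-2wc\big[Aa_0+r(Ba)_j\big]+2w\gamma e^{i\vartheta}(a_0+ie_j),\\
\dot y_j&=\Lambda_jy_j-v\partial_jz_j+2w(r\zeta c-\gamma e^{i\vartheta})d_j,
\end{aligned}\tag{11}$$

where $(Ba)_j=\zeta a_j+2\sum_la_l$. Fourier transformation of the real components gives a matrix $L(\mathbf q)$ of size $2+4M$. It is symmetric under exchange of the axes and under each reflection $(q_j,y_j)\to(-q_j,-y_j)$. At $\mathbf q=0$, it annihilates the global phase and the displacements $u_j$.

**Reduction near threshold.** Introduce a small scale $\rho$ by setting

$$\mathbf q=\rho\mathbf k,\quad r=\rho^2\nu,\quad a_0=\rho^2\tilde a,\quad d_j=\rho\tilde d_j,\quad u_j=\tilde u_j/\rho.$$

Let $\mu=D_1k^2$ and $\eta_j=b_\parallel k_j^2+b_\perp(k^2-k_j^2)$. Up to $O(\rho^2)$ on the right-hand sides, Eq. (11) becomes

$$\begin{aligned}
\rho^{-2}\dot\theta&=-Dk^2\theta-2\alpha A_0\tilde a+4\nu\textstyle\sum_j[(\gamma S-\alpha A)a_j-\gamma Ce_j],\\
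\rho^{-2}\dot a_j&=-\mu a_j+\eta_j(\theta-e_j)-ivk_j\tilde d_j+2wg\tilde a-2w\nu(Ba)_j-2w\gamma\nu\tau e_j/\alpha,\\
\rho^{-2}\dot{\tilde u}_j&=-\mu\tilde u_j-ivk_j(\theta-e_j),\\
\dot{\tilde a}&=-2A_0\tilde a+bk^2\theta+4\nu\textstyle\sum_j[(\gamma C-A)a_j+\gamma Se_j],\\
\dot e_j&=-2w\gamma e_j+ivk_j\tilde u_j,\\
\dot{\tilde d}_j&=-2w\gamma\tilde d_j+\eta_j\tilde u_j-ivk_ja_j.
\end{aligned}$$

The exact system thus has the form $\dot X_s=\rho^2(L_{11}X_s+L_{12}X_f)$, $\dot X_f=L_{21}X_s+L_{22}X_f$. The slow variables are $X_s=(\theta,a_j,\tilde u_j)$, and the blocks are analytic in $(\mathbf k,\nu,\rho^2)$. At $\rho=0$, $L_{22}$ is triangular with eigenvalues $-2A_0$ and $-2w\gamma$.

For bounded $(\mathbf k,\nu)$ and small $\rho$, the implicit function theorem gives an invariant subspace $X_f=\mathcal KX_s$, where $L_{21}+L_{22}\mathcal K=\rho^2\mathcal K(L_{11}+L_{12}\mathcal K)$. The spectrum therefore consists of uniformly damped fast eigenvalues and the eigenvalues of $\rho^2\mathcal N$, where $\mathcal N=L_{11}+L_{12}\mathcal K$. This matrix is analytic and inherits the symmetries of $L$.

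Its value $\mathcal N_0$ at $\rho=0$ is found by setting the last three right-hand sides to zero. Define $\kappa_j=v^2k_j^2/2w\gamma$ and $m_j=\mu+\kappa_j$. Using (9), $\mathcal N_0$ acts as

$$\begin{aligned}
\dot\theta&=-(D+\alpha b)k^2\theta+4\nu\gamma\textstyle\sum_j(\alpha a_j-e_j),\\
\dot{\tilde u}_j&=-m_j\tilde u_j-ivk_j\theta,\qquad e_j=ivk_j\tilde u_j/2w\gamma,\\
\dot a_j&=-m_ja_j-(\mathcal Ra)_j+\frac{wgb}{A_0}k^2\theta+\eta_j(\theta-2e_j)+\frac{R\lambda\bar e-2w\gamma\nu\tau(e_j-\bar e)}{\alpha}.
\end{aligned}\tag{12}$$

Here $\bar e=\sum_je_j/M$ and $\lambda=(\tau_+-\tau)/(\tau_+-\tau_-)$. The real symmetric matrix $\mathcal R$ has eigenvalue $R=4wM\nu F/A_0$ on $\mathbf 1=(1,\dots,1)$ and eigenvalue $R_-=2w\nu\zeta$ on its orthogonal complement. We used $R=2w\gamma\nu(\tau_+-\tau_-)$, which follows from (9). The first condition in (5) is $0\le\lambda<1$.

**Stability of the reduced system.** Assume (4) and (5). We show that some $\delta>0$ satisfies

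$$\operatorname{Re}\sigma\le-\delta k^2\quad\text{for every eigenvalue of }\mathcal N_0,\ \text{all }\mathbf k\ne0\text{ and all }\nu\ge0.\tag{13}$$

For $\nu=0$, the system is triangular with eigenvalues $-(D+\alpha b)k^2$ and $-m_j$, and the claim is immediate. For $\nu>0$, we use a positive-real-function argument of the kind familiar in circuit theory [18].

Suppose that $\sigma$ is an eigenvalue with $\operatorname{Re}\sigma\ge0$. Let $m=\operatorname{diag}(m_j)$ and define

$$Y_j=\frac{\kappa_j}{\sigma+m_j},\qquad Y=\sum_jY_j,\qquad \boldsymbol\ell=(\sigma+m+\mathcal R)^{-1}\mathbf 1,\qquad Z=\frac RM\sum_j\ell_j.$$

If $\theta=0$, Eq. (12) forces the whole eigenvector to vanish. Otherwise $e_j=Y_j\theta$, and elimination of $a_j$ gives

$$\begin{aligned}
0={}&\sigma+4\nu\gamma\,Y(1-\lambda Z)+\Big[D+\alpha b\Big(1-\frac{g\gamma}{F}Z\Big)\Big]k^2\\
&-4\nu\gamma\alpha\sum_j\ell_j\eta_j(1-2Y_j)+8w\gamma^2\nu^2\tau\sum_j\ell_j\Big(Y_j-\frac YM\Big).
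\end{aligned}\tag{14}$$

By complex conjugation we may take $\operatorname{Im}\sigma\ge0$. We bound the terms after $\sigma$ in turn.

1. By the spectral theorem for $m+\mathcal R$, the function $Z$ is a sum of terms $\beta_n/(\sigma+\omega_n)$ with $\beta_n\ge0$ and $\omega_n>0$. Hence $Z$ lies in the closed fourth quadrant. Also $|Z|\le Z(0)\le1$, because $m+\mathcal R\ge\mathcal R$. It follows that $1-\lambda Z$ lies in the closed first quadrant. Since $Y$ lies in the closed fourth quadrant, $\operatorname{Re}[Y(1-\lambda Z)]\ge0$.

2. By $|Z|\le1$, $\alpha b\ge0$ and (10), the square bracket has real part at least $D+\alpha b(A_0^2+g)/F$.

3. Since $m_j\ge\kappa_j$, we have $|1-2Y_j|\le1$. The matrix $\mathcal R-R_-$ is proportional to $\mathbf 1\mathbf 1^T$, so the $\ell_j$ are a common multiple of $1/(\sigma+m_j+R_-)$. These numbers lie in one quadrant, which gives $\sum|\ell_j|\le\sqrt2\,|\sum\ell_j|\le\sqrt2M/R$. By (4) and (10), the $\eta$ term has modulus at most
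$$\frac{\sqrt2}{3}\frac{\gamma A_0}{F}\,\alpha bk^2\le\frac{A_0^2+g}{\sqrt2\,F}\,\alpha bk^2.$$

4. The last term vanishes for $M=1$. For $M=2$, its sum equals $\frac12(\ell_1-\ell_2)(Y_1-Y_2)$, where $\ell_1-\ell_2=(m_2-m_1)/\det(\sigma+m+\mathcal R)$. The Hermitian part of $\mathcal R^{-1/2}(\sigma+m+\mathcal R)\mathcal R^{-1/2}$ is at least the identity, so the determinant has modulus at least $RR_-$. Moreover, $|Y_1-Y_2|\le1$ by step 3, and $|m_1-m_2|\le v^2k^2/2w\gamma$. The term therefore has modulus at most $\gamma A_0v^2|\tau|k^2/(8w^2\zeta F)$.

Since $1-1/\sqrt2>1/4$, the real part of the right-hand side of (14) is at least

$$k^2\Big[D+\frac{\alpha b(A_0^2+g)}{4F}-\frac{(M-1)\gamma A_0v^2|\tau|}{8w^2\zeta F}\Big].$$

This is positive by (5), which is a contradiction. Finally, adding $\delta k^2$ to $\mathcal N_0$ only lowers $D$ and $D_1$ by $\delta$. For small $\delta$ the argument still applies, and (13) follows.

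**Extension to all wavevectors.** We treat three ranges of $\mathbf q$, a division also used for patterns with conservation laws [19]. We choose $k_0$ first, then $q_0$, and finally the upper limit on $r$.

*Long waves, $|\mathbf q|\le k_0\sqrt r$.* Take $\rho=\sqrt r$ and $\nu=1$. At $\mathbf k=0$, the $M+1$ symmetry modes form a kernel of $\mathcal N$ for every $\rho$. Its other eigenvalues are close to $-R$ and $-R_-$.

Analytic perturbation theory [20] reduces the eigenvalues near zero to those of a matrix of size $M+1$ that vanishes at $\mathbf k=0$. The reflection and exchange symmetries force its linear term to be

$$\dot\theta=-i\beta_1\,\mathbf k\cdot\tilde{\mathbf u},\qquad \dot{\tilde{\mathbf u}}=-i\beta_2\,\mathbf k\,\theta.$$

The coefficients are real, because the equations for the components are real, and they are continuous in $\rho$. At $\rho=0$, Eq. (12) gives $\beta_1=2v(1-\lambda)/w$ and $\beta_2=v$.

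If $\tau<\tau_-$, then $\lambda>1$ and $\beta_1\beta_2<0$. One eigenvalue then grows at a rate proportional to $|\mathbf k|$, which proves (i).

Under (5), $\beta_1\beta_2>0$. After division by $|\mathbf k|$, the leading eigenvalues are $\pm i\sqrt{\beta_1\beta_2}$ and, for $M=2$, zero. They are simple. Each branch therefore has a uniform expansion $\sigma=\sigma_1|\mathbf k|+\sigma_2k^2+O(|\mathbf k|^3)$, with $\operatorname{Re}\sigma_1=0$ and with $\sigma_2$ continuous in $\rho$ and in the direction of $\mathbf k$. By (13), $\operatorname{Re}\sigma_2\le-\delta$ at $\rho=0$. Hence $\operatorname{Re}\sigma\le-\delta k^2/2$ for $|\mathbf k|\le k_0$, if $k_0$ and $\rho$ are small.

For the zero branch, $\tilde{\mathbf u}$ tends to the direction $(k_2,-k_1)$. Projecting the second line of (12) on this direction gives $\sigma=-(k_2^2m_1+k_1^2m_2)/k^2$ to leading order. This is Eq. (8).

*Intermediate waves, $k_0\sqrt r\le|\mathbf q|\le q_0$.* Take $\rho=|\mathbf q|$. Then $(\mathbf k,\nu)$ lies in the compact set $|\mathbf k|=1$, $0\le\nu\le k_0^{-2}$. By (13) and continuity, the slow eigenvalues of $L$ have real part at most $-\delta q^2/2$ if $q_0$ is small.

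*Short waves, $|\mathbf q|\ge q_0$.* At $r=0$, $L$ is block triangular. The condensate block has negative trace and determinant $(D^2+b^2)q^4+2A_0(D+\alpha b)q^2>0$. The side-mode block has Hermitian part at most $-D_1q^2$. Strict stability therefore persists for small $r$ on any compact annulus. For large $|\mathbf q|$, the Hermitian part of $L$ is at most a constant minus $\min(D,D_1)q^2$, because the dispersion and transport terms are anti-Hermitian. This completes the proof of (ii).

**Sound speed at any amplitude.** Set $\vartheta=0$ and impose a slow isotropic strain $v\partial_ju_j=\xi$. To first order in gradients, $a_0$, $a_j=a$ and $e_j=e$ are stationary, and $\theta$ and $s_j$ advance at a common rate $\Omega$. Equations (11) and (9) give

$$A_0a_0=2Mr[(\gamma C-A)a+\gamma Se],\qquad ga_0=2MrA_0a,$$

$$\Omega=4Mr\gamma(\alpha a-e)=-\xi+2w\gamma(e-\alpha a_0).$$

The solution is

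$$a=\frac{g\gamma S}{F}e,\qquad a_0=\frac{2MrA_0\gamma S}{F}e,\qquad \Omega=-\frac{4Mr\gamma(A_0^2-g^2)}{F}e,\qquad \xi=\frac{2\gamma W}{F}e.$$

By symmetry, only $\nabla\cdot\mathbf u$ drives $\theta$ at this order. Thus $\dot\theta=-2r(A_0^2-g^2)v\,\nabla\cdot\mathbf u/W$. The last line of (11) gives $\dot{\mathbf u}=-v\nabla\theta$, and Eq. (7) follows.

The same elimination shows that the $(a_0,a,e)$ block of $-L(0)$ has determinant $(8wMrF)(2\gamma W/F)=16wMr\gamma W$. Hence $L(0)$ has a positive eigenvalue when $W<0$.

**Nonlinear stability.** We follow the standard diffusive-stability method [21,22]. Fix $M=2$ and an $r$ for which (ii) holds. Let $X$ collect the real components of $z_0$, $z_j$ and $y_j$, and let $\Pi X=(a_0,a_j,e_j,d_j)$.

In these logarithmic variables, Eq. (2) reads exactly $\dot X=LX+\mathcal Q$. The remainder $\mathcal Q$ is a quadratic form in $\nabla X$ plus an entire function of $\Pi X$ that vanishes to second order. Undifferentiated symmetry phases do not appear in it.

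For small $\mathbf q$, the three slow eigenprojections are bounded, because the rescaled eigenvalues are simple. Applying $\Pi$ to them gives $O(|\mathbf q|)$, since $\Pi$ annihilates the symmetry modes. For intermediate $\mathbf q$ we use (ii) and compactness, and for large $\mathbf q$ the bound on the Hermitian part. After reducing $\varepsilon$, and with $\Xi=(\Pi,i\mathbf q)$, we obtain

$$\|e^{tL}\|\lesssim e^{-\varepsilon q^2t},\qquad \|\Xi e^{tL}\|\lesssim(|\mathbf q|+e^{-\varepsilon t})\,e^{-\varepsilon q^2t}.\tag{15}$$

Thus $\Xi e^{tL}$ has norm $O(t^{-1/2})$ on $L^1$ and on $L^\infty$. For $t\ge\frac12$, it has norm $O(t^{-3/2})$ from $L^\infty$ to $L^1$.

Let $V=\Xi\hat X$ and define

$$\mathcal M=\sup_t\big[(1+t)^{1/2}\|V\|_\infty+(1+t)^{3/2}\|V\|_1\big].$$

For $\mathcal M\le1$, Young's convolution inequality gives $\|\hat{\mathcal Q}\|_\infty\lesssim\mathcal M^2(1+t)^{-2}$ and $\|\hat{\mathcal Q}\|_1\lesssim\mathcal M^2(1+t)^{-3}$. For $t\ge1$, the integrals in Duhamel's formula satisfy

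$$\int_0^t\frac{(1+s)^{-2}}{(t-s)^{1/2}}ds\lesssim t^{-1/2},\qquad \int_0^{t/2}\frac{(1+s)^{-2}}{(t-s)^{3/2}}ds+\int_{t/2}^t\frac{(1+s)^{-3}}{(t-s)^{1/2}}ds\lesssim t^{-3/2}.$$

For $t\le1$, the integrable kernel $(t-s)^{-1/2}$ suffices. Hence $\mathcal M\lesssim\delta_0+\mathcal M^2$, where $\delta_0$ is the initial norm in (iii). The same estimates for differences make the Duhamel map a contraction on a small ball. This gives a global solution with $\mathcal M\lesssim\delta_0$.

By the first bound in (15), $e^{tL}$ is bounded on $L^1$ and has norm $O(1/t)$ from $L^\infty$ to $L^1$. Splitting the integral at $t/2$ again yields $\sup_{\mathbf x}|X|\lesssim\|\hat X\|_1\lesssim\delta_0/(1+t)$. This proves (iii).

**Gaussian fluctuations.** Add white noise of strength $\Theta$, with a short-distance cutoff, to Eq. (11) for $M=2$. By (15), the stationary covariance at wavevector $\mathbf q$ is $O(\Theta/q^2)$. For $f=\theta$ or $f=u_j$, the variance of $f(\mathbf x)-f(0)$ is therefore $O(\Theta\ln|\mathbf x|)$ at large distance. Since $f$ is Gaussian, $\langle e^{i[f(\mathbf x)-f(0)]}\rangle\ge|\mathbf x|^{-O(\Theta)}$. The implied constant depends on $r$.

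## DATA AND CODE AVAILABILITY

No data or code were generated. The two experimental thresholds quoted are from Ref. [8].
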